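\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\TT}{\mathbb T}
\newcommand{\sT}{\mathsf T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{stat}[1]{{\bf #1.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title[Elliptic denominator identity]{Elliptic deformation of the denominator identity for affine Lie superalgebras with zero dual Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the denominator identity for non-twisted affine Lie superalgebras with zero dual Coxeter number to a family of identities with two additional parameters, in which the denominator is a product of elliptic gamma functions.
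\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $\fg$ be $\fgl(n|n)$, $n\geq 2$ ({\em case A}), or $D(n+1|n)$, $n\geq 1$ ({\em case D}). The remaining basic Lie superalgebra with zero dual Coxeter number, $D(2,1,a)$, has the same roots as $D(2|1)$ and is therefore covered by case D. The odd roots $\Delta_1$ and the even roots $\Delta_0=\Delta'\sqcup\Delta''$ are written in terms of $\eps_1,\dots,\eps_m$ and $\delta_1,\dots,\delta_n$. The system $\Delta'$ lies in the span of the $\delta_j$, the system $\Delta''$ lies in the span of the $\eps_i$, and
$$\begin{array}{lllll}
\text{case A:}& m=n, & \Delta'=A_{n-1}, & \Delta''=A_{n-1}, & \Delta_1=\{\pm(\eps_i-\delta_j)\},\\
\text{case D:}& m=n+1, & \Delta'=C_n, & \Delta''=D_{n+1}, & \Delta_1=\{\pm\eps_i\pm\delta_j\}.
\end{array}$$

Fix $0<q<1$ and put $(z)_k=\prod_{0\leq j<k}(1-q^jz)$ for $0\le k\leq\infty$. A sign $\pm$ in an argument stands for the product over both signs. The Weyl denominators of $\fg$ and of its affinization are
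$$R=\frac{\prod_{\alpha\in\Delta_{0+}}(1-e^{-\alpha})}{\prod_{\beta\in\Delta_{1+}}(1+e^{-\beta})},\qquad
\hat R=R\,(q)_\infty^{m+n}\,\frac{\prod_{\alpha\in\Delta_0}(qe^{\alpha})_\infty}{\prod_{\beta\in\Delta_1}(-qe^{\beta})_\infty}.$$
Let $T'$ be the translation group of the affine Weyl group of $\Delta'$. Gorelik and Reif~\cite{GR} proved that
\begin{equation}\label{GR}
f\cdot\hat Re^{\rho}=\sum_{w\in T'}w(Re^{\rho}),
\end{equation}
where $f=(q)_\infty^{-1}$ in case D, and $f=((-1)^nqe^{\pm\mathrm{str}})_\infty/(q)_\infty^2$ with $\mathrm{str}=\sum(\eps_i-\delta_i)$ in case A. For non-zero dual Coxeter number the identity is due to Kac--Wakimoto and Gorelik~\cite{KW},~\cite{G}. It was extended to twisted algebras in~\cite{Re} and to non-trivial highest weights in~\cite{GK}.

We extend~(\ref{GR}) in another direction: we show that it is the case $p=0$, $t=q$ of an identity with two new parameters $p$ and $t$.

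\subsection{}\label{intro2}
Let $0<t<1$ and $\tau=t^{1/2}$. Using the elliptic gamma function
$$\Gamma(z)=\prod_{i,j\geq 0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},$$
we define the {\em elliptic denominator}
$$\cR=\frac{\prod_{\beta\in\Delta_1}\Gamma(\tau e^{\beta})}{\prod_{\alpha\in\Delta_0}\Gamma(te^{\alpha})}.$$
We view it as a function on a product of compact tori $\TT''\times\TT'$ with coordinates $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$. In case D we put $e^{\eps_i}=x_i$ and $e^{\delta_j}=y_j$. In case A we impose $\prod x_i=\prod y_j=1$ and put $e^{\eps_i}=\zeta x_i$, $e^{\delta_j}=y_j$, where $\zeta$ is a parameter with $|\zeta|=1$.

Let $\psi'_\lambda(y)$ and $\psi''_\lambda(x)$ be the elliptic Macdonald polynomials of $\Delta'$ and $\Delta''$, recalled in Section~\ref{eigen}. They are power series in $p$ whose coefficients are Laurent polynomials, and they are orthonormal for the weights $\prod_\alpha\Gamma(te^\alpha)/\Gamma(e^\alpha)$. Their construction requires $t$ to be {\em generic}; for each $q$ this excludes countably many values. Set
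$$\begin{array}{lll}
\text{case A:} & x^*=(t^{\frac{n-1}2},t^{\frac{n-3}2},\dots,t^{\frac{1-n}2}), & y^*=(\zeta t^{\frac n2-1},\zeta t^{\frac n2-2},\dots,\zeta t^{1-\frac n2},\zeta^{1-n}),\\[2pt]
\text{case D:} & x^*=(t^n,\dots,t,1), & y^*=(t^{n-\frac12},\dots,t^{\frac32},t^{\frac12}),
\end{array}$$
and
$$F=\frac{\Gamma(t^m)}{\Gamma(t)^m}\prod_{k\geq1}\bigl((1-p^k)(1-q^k)\bigr)^{m-1}\cdot
\begin{cases}\Gamma(\tau^n\zeta^{\pm n})^{-1}&\text{in case A},\\ 1&\text{in case D}.\end{cases}$$

\subsubsection{}\label{main}
\begin{stat}{Theorem}
Let $t$ be generic and let $I$ be the real interval $|p|<\min(1,t/q)$.

(i) The series $\psi'_\lambda$ and $\psi''_\mu$ converge in $L^2$ for small $p$ and continue real-analytically to $I$. For every $p\in I$ they form orthonormal bases of the spaces of symmetric $L^2$-functions on $\TT'$ and $\TT''$.

(ii) For each partition $\lambda$ with at most $m-1$ parts, the series
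$$C_\lambda=\frac1F\cdot\frac{\psi'_\lambda(y^*)}{\psi''_\lambda(x^*)}$$
converges for small $p$ and continues real-analytically to $I$. For every $p\in I$ one has, in $L^2$,
\begin{equation}\label{ell}
\cR=\sum_{\lambda}C_\lambda\,\psi''_\lambda(x)\,\psi'_\lambda(y^{-1}),
\end{equation}
where the sum runs over these partitions.

For $p=0$ Identity~(\ref{ell}) holds for all $0<t<1$. For $p=0$, $t=q$ it is equivalent to~(\ref{GR}).
\end{stat}

\medskip
The interval $I$ is the natural one: if $t<q$, then $\cR$ acquires poles on the torus at $p=t/q$. For $p=0$ the $\psi_\lambda$ are normalized Macdonald polynomials $P_\lambda$, and in case D the identity reads
\begin{equation}\label{macD}
\frac{(q)_\infty^n(t)_\infty^{n+1}}{(t^{n+1})_\infty}\cdot
\frac{\prod_{\alpha\in\Delta_0}(te^\alpha)_\infty}{\prod_{\beta\in\Delta_1}(\tau e^\beta)_\infty}
=\sum_\lambda\tau^{|\lambda|}\prod_{i=1}^n\frac{(t^{n+1-i})_{\lambda_i}}{(t^{n+2-i})_{\lambda_i}}\cdot
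\frac{P''_\lambda(x)P'_\lambda(y)}{\la P'_\lambda,P'_\lambda\ra}.
\end{equation}
We do not treat twisted algebras, nor non-generic $t$ when $p\neq0$. Away from $p=0$ the formula for $C_\lambda$ is understood through analytic continuation, as stated.

\subsection{}
Up to normalization, $\cR$ is the superconformal index of a free theory attached to a three-punctured sphere. Expansions of the form~(\ref{ell}) were predicted on physical grounds: see~\cite{GRRY},~\cite{GRR} for case A, and~\cite{LPR},~\cite{MST} for case D with $p=0$.

Some parts of the theorem have mathematical precedents. In case A the functions $\psi_\lambda$ were constructed, with convergence for small $p$, in~\cite{LNS}. The fact that the expansion is diagonal in this case goes back to the kernel identities of Ruijsenaars~\cite{Ru} and appears in the work of Rains and Rosengren~\cite{RR}. In case D the operator $\cI$ of Section~\ref{step3} is closely related to the integral operators of Rains~\cite{Ra}, and~(\ref{macD}) can be viewed as a limiting form of his results. To our knowledge, Identity~(\ref{ell}) in case D with $p\neq0$, the proof of the formula for $C_\lambda$ with $p\neq 0$, and the validity on the whole interval $I$ are new.

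The proof uses three ideas with known origins. The first is that $\cR$ intertwines two difference operators, as in~\cite{Ru},~\cite{KNS}; this is where the vanishing of the dual Coxeter number is used. The second is to find $C_\lambda$ by evaluation at $x^*$, as in~\cite{Ra},~\cite{GRR}. The third is analytic perturbation theory in $p$, which was applied to differential operators of this kind in~\cite{KT}. Here it works on all of $I$ because, after an explicit change of gauge, the quadratic forms of the difference operators for different $p$ are equivalent.

\section{Preliminary}
Section~\ref{gamma} collects properties of $\Gamma$. The difference operators and their eigenfunctions are introduced in Sections~\ref{oper} and~\ref{eigen}, and Section~\ref{gust} states two integrals of Gustafson. Until Section~\ref{step4} we expand all functions in powers of $p$ and integrate coefficientwise. Integrals over tori are taken with respect to the Haar probability measure.

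\subsection{Theta and gamma functions}\label{gamma}
Put $\theta(z)=\prod_{k\geq0}(1-p^kz)(1-p^{k+1}/z)$. Then
$$\Gamma(qz)=\theta(z)\Gamma(z),\qquad \theta(pz)=\theta(1/z)=-z^{-1}\theta(z).$$
One has $\Gamma(z)=\gamma(z)/(z)_\infty$, where
$$\gamma(z)=\prod_{i\geq1,\ j\geq0}\frac{1-p^iq^{j+1}/z}{1-p^iq^jz},\qquad \gamma(1)=\prod_{i\geq1}(1-p^i)^{-1}.$$
Both $\gamma(z)$ and $\theta(z)/(1-z)$ lie in $1+p\,\mathbb R[z^{\pm1}][[p]]$.

\subsection{Difference operators}\label{oper}
Let $\Phi$ be $\Delta'$ or $\Delta''$, and let $\TT$ be its torus, with coordinates $x_1,\dots,x_r$. Objects attached to $\Delta'$ or $\Delta''$ carry one or two primes. Let $W$ be the group of permutations of the coordinates in case A, and the group of all signed permutations in case D. ``Symmetric'' means $W$-invariant. Let $\cA$ be the algebra of symmetric Laurent polynomials on $\TT$, and set
$$\varpi=\prod_{\alpha\in\Phi}\frac{\Gamma(te^\alpha)}{\Gamma(e^\alpha)},\qquad
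\la g,h\ra=\frac1{|W|}\int_{\TT}g(x)h(x^{-1})\,\varpi .$$

Let $\Omega\subset\mathbb R^r$ be the $W$-orbit of $(1,0,\dots,0)-\frac1n(1,\dots,1)$ in case A, and of $(\frac12,\dots,\frac12)$ in case D. For the usual dot product one has $\alpha\cdot\nu\in\{0,\pm1\}$ for all $\alpha\in\Phi$, $\nu\in\Omega$. Put $\sT_\nu g(x)=g(q^\nu x)$ and
$$H=\epsilon\sum_{\nu\in\Omega}A_\nu\sT_\nu,\qquad A_\nu=\prod_{\alpha\in\Phi,\ \alpha\cdot\nu=1}\frac{\theta(te^\alpha)}{\theta(e^\alpha)},$$
where $\epsilon=\frac12$ for $\Delta''$ in case D and $\epsilon=1$ otherwise. These are elliptic versions of Macdonald's minuscule operators, see~\cite{KH}.

\subsubsection{}\label{lemsym}
\begin{stat}{Lemma}
The operator $H$ preserves $\cA[[p]]$. For $g,h\in\cA[[p]]$ one has
\begin{equation}\label{form}
\la Hg,h\ra=\frac{\epsilon}{|W|}\sum_{\nu\in\Omega}\int_\TT g(q^{\nu/2}x)\,h(q^{\nu/2}x^{-1})\,\varpi_\nu,
\end{equation}
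where $\varpi_\nu=\prod_{\alpha\in\Phi}\Gamma(tq^{|\alpha\cdot\nu|/2}e^\alpha)/\Gamma(q^{|\alpha\cdot\nu|/2}e^\alpha)$. In particular $\la Hg,h\ra=\la g,Hh\ra$.
\end{stat}
\begin{proof}
Each coefficient of $Hg$ is symmetric and becomes a Laurent polynomial after multiplication by the Weyl denominator of $\Phi$. That polynomial is anti-invariant under the Weyl group, so it is divisible by the denominator.

The product $\varpi A_\nu$ is obtained from $\varpi$ by replacing $e^\alpha$ with $qe^\alpha$ in the factors with $\alpha\cdot\nu=1$. Its coefficients are holomorphic along the tori $q^{-c\nu}\TT$, $0\leq c\leq\frac12$. Moving the contour to $q^{-\nu/2}\TT$ gives~(\ref{form}). The last claim follows from $\varpi_\nu(x^{-1})=\varpi_\nu(x)$.
\end{proof}

\subsection{Eigenfunctions}\label{eigen}
For $p=0$ the operator $H$ is diagonal in the basis of Macdonald polynomials $P_\lambda\in\cA$, see~\cite{M}. Here $\lambda$ runs over the partitions with at most $n-1$ parts in case A, and with at most $r$ parts in case D. For $D_{n+1}$ and $\lambda_{n+1}>0$, by $P_\lambda$ we mean the sum of the two Macdonald polynomials with last coordinate $\pm\lambda_{n+1}$. The eigenvalues are
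$$E_\lambda=\sum_{i=1}^nq^{\lambda_i-|\lambda|/n}t^{n-i}\ \ \text{(case A)},\quad
E_\lambda=\epsilon\prod_{i=1}^r\bigl(q^{-\lambda_i/2}+q^{\lambda_i/2}t^{n+1-i}\bigr)\ \ \text{(case D)}.$$
They are positive and tend to infinity with $|\lambda|$. If $\lambda$ has at most $m-1$ parts, then $E'_\lambda=E''_\lambda$.

We call $t$ {\em generic} if the numbers $E''_\lambda$ are pairwise distinct. They are distinct as polynomials in $t$. In case A this is clear. In case D the coefficients of $t,\dots,t^n$, divided by the constant term, determine $\lambda_n,\dots,\lambda_1$ in turn, and the constant term then determines $\lambda_{n+1}$. Hence only countably many $t$ are not generic.

For generic $t$, solving order by order in $p$ gives a unique $\psi_\lambda\in\cA[[p]]$ such that
$$H\psi_\lambda=E_\lambda(p)\psi_\lambda,\qquad \la\psi_\lambda,\psi_\lambda\ra=1,\qquad \psi_\lambda|_{p=0}\in\mathbb R_{>0}P_\lambda,$$
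where $E_\lambda(p)\in E_\lambda+p\,\mathbb R[[p]]$. The $\psi_\lambda$ have real coefficients and are orthogonal by Lemma~\ref{lemsym}. Every element of $\cA[[p]]$ is a $p$-adically convergent linear combination of them.

Let $\rho_\Phi$ and $\rho_\Phi^\vee$ be the half-sums of the positive roots and coroots of $\Phi$. The evaluation formula for Macdonald polynomials~\cite{M},~\cite{Ch} states that
\begin{equation}\label{evalM}
P_\lambda(t^{\rho_\Phi^\vee})=t^{-\lambda\cdot\rho_\Phi^\vee}\prod_{\alpha\in\Phi_+}
\frac{(t^{\rho_\Phi\cdot\alpha^\vee+1})_{\lambda\cdot\alpha^\vee}}{(t^{\rho_\Phi\cdot\alpha^\vee})_{\lambda\cdot\alpha^\vee}}
\end{equation}
if $\lambda$ has at most $m-1$ parts. Since $x^*=t^{\rho^\vee_{\Delta''}}$, the series $\psi''_\lambda(x^*)$ is invertible, so $C_\lambda$ is defined.

\subsection{Gustafson's integrals}\label{gust}
Take parameters of absolute value less than $1$, namely $a_1,\dots,a_n,b_1,\dots,b_n$ in case A and $a_1,\dots,a_{2n+2}$ in case D. Let $\Pi$ be the product of all parameters. In case A put $A=\prod a_i$ and $B=\prod b_i$. For $g\in\cA'$ define
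$$J(g)=\frac{(q)_\infty^{n-1}(A)_\infty(B)_\infty\prod_{i,k}(a_ib_k)_\infty}{n!}
\int_{\TT'}g\,\frac{\prod_{\alpha\in\Delta'}(e^\alpha)_\infty}{\prod_{i,j}(a_i/y_j)_\infty(b_iy_j)_\infty}$$
in case A, and
$$J(g)=\frac{(q)_\infty^{n}\prod_{i<k}(a_ia_k)_\infty}{2^nn!}
\int_{\TT'}g\,\frac{\prod_{\alpha\in\Delta'}(e^\alpha)_\infty}{\prod_{i,j}(a_iy_j^{\pm1})_\infty}$$
in case D. Gustafson's $SU(n)$ and $Sp(n)$ versions of the Askey--Wilson integral~\cite{Gu} state that
\begin{equation}\label{Gus}
J(1)=(\Pi)_\infty.
\end{equation}

\section{Proof}
Assume that $t$ is generic. Set
$$\omega=\cR\,\varpi'\varpi''=\frac{\prod_{\beta\in\Delta_1}\Gamma(\tau e^\beta)}{\prod_{\alpha\in\Delta_0}\Gamma(e^\alpha)},\qquad
\mathcal B(g,h)=\frac1{|W'||W''|}\int_{\TT''\times\TT'}\omega\,g(y)h(x^{-1}).$$
The proof has four steps.

1) In Section~\ref{step1} we show that the series $\mathcal B(\psi'_\lambda,\psi''_\mu)$ vanishes for $\lambda\neq\mu$.

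2) In Section~\ref{step2} we continue $J$ to all values of the parameters and find values for which it is a multiple of the evaluation at $y^*$.

3) In Section~\ref{step3} we deduce that $\mathcal B(\psi'_\lambda,\psi''_\lambda)=C_\lambda$.

4) In Section~\ref{step4} we pass from power series to functions on $I$.

The last two assertions of Theorem~\ref{main} are proved in Section~\ref{other}.

\subsection{Step 1}\label{step1}
Since $E'_\lambda\neq E''_\mu$ for $\lambda\neq\mu$, it suffices to prove that
\begin{equation}\label{intertw}
\mathcal B(H'g,h)=\mathcal B(g,H''h)\qquad\text{for } g\in\cA',\ h\in\cA''.
\end{equation}
The coefficients of both sides are holomorphic in $\tau$ for $0<|\tau|<1$, so we may assume that $\tau<q$.

Let $\nu\in\Omega'$ shift $y$ and let $\nu\in-\Omega''$ shift $x$. As an operator on the function $h(x^{-1})$, $H''$ becomes $\epsilon''\sum_{\nu\in-\Omega''}A_\nu\sT_\nu$. The poles of $A_\nu$ are cancelled by zeros of $\omega$, so the coefficients of $\omega A_\nu$ are holomorphic wherever all $|\tau e^\beta|<1$. As $\tau<q$, we may move the contour by $q^{-\nu}$ in the term with index $\nu$. This reduces~(\ref{intertw}) to
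\begin{equation}\label{kernel}
\sum_{\nu\in\Omega'}\sT_{-\nu}(\omega A_\nu)=\epsilon''\sum_{\nu\in-\Omega''}\sT_{-\nu}(\omega A_\nu).
\end{equation}
We check~(\ref{kernel}) for small complex $p\neq0$ and generic $x,y$. Put $s=\tau q^{-1/2}$. From $\Gamma(qz)=\theta(z)\Gamma(z)$ we get
\begin{equation}\label{even}
\sT_{-\nu}\Bigl(\frac{A_\nu}{\prod_{\alpha\in\Delta_0}\Gamma(e^\alpha)}\Bigr)
=\frac1{\prod_{\alpha\in\Delta_0}\Gamma(e^\alpha)}\prod_{\alpha\cdot\nu=1}\frac{\theta(s^2e^\alpha)}{\theta(e^{-\alpha})}.
\end{equation}

\subsubsection{Case $\fgl(n|n)$}
Put $X_i=q^{-1/n}\zeta x_i$. Divide~(\ref{kernel}) by the function obtained from $\omega$ on replacing $\zeta$ with $q^{-1/n}\zeta$. By~(\ref{even}), the result is
\begin{equation}\label{thetaA}
\sum_j\prod_{k\neq j}\frac{\theta(s^2y_j/y_k)}{\theta(y_k/y_j)}\prod_i\frac{\theta(\tau X_i/y_j)}{\theta(\tau y_j/(qX_i))}
=\sum_i\prod_{k\neq i}\frac{\theta(s^2X_k/X_i)}{\theta(X_i/X_k)}\prod_j\frac{\theta(\tau X_i/y_j)}{\theta(\tau y_j/(qX_i))}.
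\end{equation}
The differential
$$\prod_{k=1}^n\frac{\theta(s^2z/y_k)\,\theta(\tau X_k/z)}{\theta(y_k/z)\,\theta(\tau z/(qX_k))}\,\frac{dz}z$$
is invariant under $z\mapsto pz$, so its residues on $\mathbb C^*/p^{\mathbb Z}$ add up to zero. Up to the common factor $\theta(s^2)\gamma(1)^2$, the residues at $z=y_j$ are the terms on the left of~(\ref{thetaA}), and the residues at $z=qX_i/\tau$ are the negatives of the terms on the right. This proves~(\ref{thetaA}).

\subsubsection{Case $D(n+1|n)$}
Here $\beta\cdot\nu=\pm\frac12$ for every odd root $\beta$. Divide~(\ref{kernel}) by the function obtained from $\omega$ on replacing $\tau$ with $s$. By~(\ref{even}), the result is $2L_n=M_n$, where
\begin{align*}
L_n&=\sum_{Y_j\in\{y_j,y_j^{-1}\}}\ \prod_{j\leq k}\frac{\theta(s^2Y_jY_k)}{\theta(Y_j^{-1}Y_k^{-1})}\prod_{i,j}\theta(sx_i^{\pm1}/Y_j),\\
M_n&=\sum_{X_i\in\{x_i,x_i^{-1}\}}\ \prod_{i<k}\frac{\theta(s^2X_iX_k)}{\theta(X_i^{-1}X_k^{-1})}\prod_{i,j}\theta(sy_j^{\pm1}/X_i).
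\end{align*}
We prove this by induction, starting from $L_0=1$ and $M_0=2$.

As a function of $y_n$, each term of $L_n$ and of $M_n$ satisfies
\begin{equation}\label{quasi}
u(py_n)=(py_n^2)^{-n-1}u(y_n).
\end{equation}
The function $M_n$ is holomorphic in $y_n\in\mathbb C^*$. Modulo $p^{\mathbb Z}$, the function $L_n$ has at most simple poles, located at $y_n=y_k^{\pm1}$, $\pm1$, $\pm p^{1/2}$. Those at $y_k^{\pm1}$ and $\pm1$ are excluded by $W'$-invariance. Those at $\pm p^{1/2}$ are excluded because $y_n\mapsto p/y_n$ multiplies $L_n$ by $(y_n^2/p)^{n+1}$, which equals $1$ at these points. So $L_n$ is holomorphic too.

Now put $\xi=x_{n+1}$ and $y_n=s\xi$. Only the terms with $Y_n=y_n^{-1}$ survive in $L_n$, and only the terms with $X_{n+1}=\xi$ survive in $M_n$. In each surviving term of either sum, the factors involving $y_n$ or $\xi$ multiply to
$$K=\theta(s^2)\,\theta(\xi^{-2})\prod_{j<n}\theta(sy_j^{\pm1}/\xi)\prod_{i\leq n}\theta(s^2\xi x_i^{\pm1}).$$
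Thus $2L_n-M_n=K(2L_{n-1}-M_{n-1})=0$ at this point. By symmetry, $2L_n-M_n$ vanishes at the $4n+4$ points $y_n=(sx_i^{\pm1})^{\pm1}$. A non-zero holomorphic solution of~(\ref{quasi}) has only $2n+2$ zeros modulo $p^{\mathbb Z}$. Hence $2L_n=M_n$.

\subsection{Step 2}\label{step2}
For $x$ in the complexification of $\TT''$, denote by $J_x$ the functional $J$ with the parameters
$$a_i=\tau\zeta x_i,\ \ b_i=\tau/(\zeta x_i)\ \ \text{(case A)},\qquad
\{a_1,\dots,a_{2n+2}\}=\{\tau x_i,\tau x_i^{-1}\}\ \ \text{(case D)}.$$
In both cases $\Pi=t^m$. Part (i) of the next lemma defines $J_x$ for all such $x$.

\subsubsection{}\label{lemJ}
\begin{stat}{Lemma}
Let $g\in\cA'$.

(i) For large $N$, the function $J(g)/(q^N\Pi)_\infty$ is a polynomial in the parameters.

(ii) One has $J_{x^*}(g)=(t^m)_\infty\,g(y^*)$.
\end{stat}
\begin{proof}
Put $\phi_z=\prod_j(1-z/y_j)$ in case A and $\phi_z=\prod_j(1-zy_j)(1-z/y_j)$ in case D. The $\phi_z$ span an $m$-dimensional space $U$, which has a basis consisting of $1$ and free generators of the polynomial algebra $\cA'$. Let $J^{(i)}$ be $J$ with $a_i$ replaced by $qa_i$. The definition of $J$ gives
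\begin{equation}\label{shift}
J(\phi_{a_i}g)=J^{(i)}(g)\cdot\begin{cases}(1-A)\prod_k(1-a_ib_k)&\text{in case A},\\ \prod_{k\neq i}(1-a_ia_k)&\text{in case D}.\end{cases}
\end{equation}

Any $u\in U$ can be written as $\sum_{i=1}^mc_i\phi_{a_i}$ with $c_i$ rational in the parameters. In case A, Cramer's rule shows that the denominator of $c_i$ divides
$$\det\bigl(1+(-a_k)^n,\ a_k,\ \dots,\ a_k^{n-1}\bigr)_{k=1}^n=(1-A)\prod_{k<l}(a_l-a_k).$$
In case D, $z^{-n}\phi_z$ is a polynomial of degree $n$ in $z+z^{-1}$. Lagrange interpolation shows that the denominator of $c_i$ divides a monomial times $\prod_{k\leq m,\,k\neq i}(a_i-a_k)(1-a_ia_k)$.

We prove (i) for products of $N$ elements of $U$ by induction; the case $N=0$ is~(\ref{Gus}). Let $g$ be such a product and let $u\in U$. By~(\ref{shift}), $J(ug)/(q^{N+1}\Pi)_\infty$ is rational, with poles only on the hyperplanes $a_k=0$ and $a_k=a_l$. These meet the open unit polydisc, where the function is holomorphic. So it is a polynomial, which proves (i). In particular,~(\ref{Gus}) and~(\ref{shift}) hold for all values of the parameters.

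Let $x=x^*$ and $1\leq j\leq m-1$. In case A one has $a_{j+1}=b_j^{-1}=y^*_j$. In case D both $y_j^*$ and its inverse are among the parameters. By~(\ref{shift}), $J_{x^*}$ vanishes on the ideal generated by the $m-1$ elements $\phi_{y^*_j}$. These elements vanish at $y^*$, and they are linearly independent by a Vandermonde determinant. Therefore they generate the maximal ideal of $y^*$ in $\cA'$, and $J_{x^*}(g)=J_{x^*}(1)g(y^*)$.
\end{proof}

\subsection{Step 3}\label{step3}
For $g\in\cA'[[p]]$ set
$$\cI g(x)=\frac1{|W'|}\int_{\TT'}\cR(x,y)\,g(y)\,\varpi',$$
so that $\mathcal B(g,h)=\la\cI g,h\ra$. In this subsection, terms in square brackets are present only in case A, where $A=\tau^n\zeta^n$ and $B=\tau^n\zeta^{-n}$. Substituting $\Gamma(z)=\gamma(z)/(z)_\infty$, we find
$$\cI g(x)=\frac{J_x(Gg)}{(q)_\infty^{m-1}(t)_\infty^m\,[(A)_\infty(B)_\infty]},\qquad
G=\frac{\prod_{\beta\in\Delta_1}\gamma(\tau e^\beta)}{\prod_{\alpha\in\Delta''}\gamma(te^\alpha)\prod_{\alpha\in\Delta'}\gamma(e^\alpha)}.$$
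Since $G\in(\cA''\otimes\cA')[[p]]$, Lemma~\ref{lemJ}(i) shows that $\cI g\in\cA''[[p]]$.

At the point $(x^*,y^*)$ we have the following equality of Laurent polynomials in $\tau$ and $\zeta$:
\begin{equation}\label{multiset}
\sum_{\beta\in\Delta_1}\tau e^\beta-\Bigl(mt+\sum_{\alpha\in\Delta''}te^\alpha\Bigr)-\Bigl(m-1+\sum_{\alpha\in\Delta'}e^\alpha\Bigr)=[A+B]-t^m.
\end{equation}
Indeed, in case A put $v=\sum_{j<n}y^*_j$, $\bar v=\sum_{j<n}1/y_j^*$ and $\eta=y^*_n$. The left-hand side is
$$(v+a_1)(\bar v+\eta^{-1})+(\bar v+b_n)(v+\eta)-(v+a_1)(\bar v+b_n)-(v+\eta)(\bar v+\eta^{-1})+1,$$
which equals $a_1/\eta+b_n\eta-a_1b_n=A+B-t^n$. In case D let $V$ be a space with weights $(y_j^*)^{\pm1}$, and let $V_0$ have as weights the two remaining parameters $\tau x_1^*$ and $\tau/x^*_{n+1}$. The left-hand side is the character of $(V\oplus V_0)\otimes V-\Lambda^2(V\oplus V_0)-S^2V=-\Lambda^2V_0$, which is $-t^{n+1}$.

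By~(\ref{multiset}),
$$G(x^*,y^*)=\gamma(t)^m\gamma(1)^{m-1}[\gamma(A)\gamma(B)]/\gamma(t^m).$$
Lemma~\ref{lemJ}(ii) now gives
\begin{equation}\label{evalI}
\cI g(x^*)=F^{-1}g(y^*).
\end{equation}
By Step 1, $\cI\psi'_\lambda=\mathcal B(\psi'_\lambda,\psi''_\lambda)\,\psi''_\lambda$. Evaluating this at $x^*$ and using~(\ref{evalI}), we obtain the identity of power series
\begin{equation}\label{formal}
\mathcal B(\psi'_\lambda,\psi''_\mu)=\delta_{\lambda\mu}C_\lambda .
\end{equation}

\subsection{Step 4}\label{step4}
We return to the notation of Section~\ref{oper}, and prove first (i) and then (ii).

\subsubsection{Change of gauge}
Set
$$\pi=\prod_{\alpha\in\Phi}\prod_{i\geq1}(1-p^iqe^\alpha/t)\in1+p\,\cA[[p]].$$
For $g,h\in\cA$ put
$$\sa_p(g,h)=\la H(g/\pi),h/\pi\ra,\qquad \sbb_p(g,h)=\la g/\pi,h/\pi\ra.$$
By~(\ref{form}),
\begin{equation}\label{ab}
\begin{split}
\sa_p(g,h)&=\frac\epsilon{|W|}\sum_{\nu\in\Omega}\int_\TT g(q^{\nu/2}x)h(q^{\nu/2}x^{-1})\,D_\nu\cdot(\varpi_\nu|_{p=0}),\\
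\sbb_p(g,h)&=\frac1{|W|}\int_\TT g(x)h(x^{-1})\,D_0\cdot(\varpi|_{p=0}).
\end{split}
\end{equation}
Here $D_\nu=\prod_{\alpha\in\Phi}d_{|\alpha\cdot\nu|}(e^\alpha)$ for $\nu\in\Omega\cup\{0\}$, and for $k=0,1$
$$d_k(z)=\frac{\gamma(tq^{k/2}/z)}{\gamma(q^{k/2}z)}\prod_{i\geq1}\frac1{(1-p^iq^{1+k/2}z/t)(1-p^iq^{1-k/2}z/t)}.$$
The factors $1-p^iq^{1-k/2}z/t$ cancel against factors of $\gamma(tq^{k/2}/z)$. For complex $p$ with $|p|<\min(1,t/q)$, each remaining factor has the form $1-cz^{\pm1}$ with $|c|<1$. Hence $D_\nu$ is holomorphic in this disc, with values in the nowhere vanishing continuous functions on $\TT$. For $p\in I$ it is positive, since the factors for $\alpha$ and $-\alpha$ are complex conjugate. We use~(\ref{ab}) to define $\sa_p$ and $\sbb_p$ for $p\in I$.

\subsubsection{Continuation of the eigenvectors}
Let $\mathcal V$ be the completion, with respect to $\sa_0$, of the space of elements of $\cA$ with real coefficients. One has $\sa_0(P_\lambda,\cdot)=E_\lambda\sbb_0(P_\lambda,\cdot)$ and $0<E_\lambda\to\infty$. So $\mathcal V$ embeds compactly and densely into the completion with respect to $\sbb_0$.

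By~(\ref{ab}), $\sa_p$ and $\sbb_p$ are represented on $\mathcal V$ by bounded positive operators $\mathsf A_p$ and $\mathsf B_p$ that are analytic in $p\in I$. The first is invertible, and the second is compact and injective. The problem
\begin{equation}\label{eig}
\sbb_p(v,\cdot)=\kappa\,\sa_p(v,\cdot),\qquad v\in\mathcal V,
\end{equation}
is thus equivalent to the eigenvalue problem for the analytic family of compact self-adjoint injective operators $\mathsf A_p^{-1/2}\mathsf B_p\mathsf A_p^{-1/2}$.

By Rellich's theorem (\cite{Ka}, Chapter VII, \S3), near any point of $I$ the eigenvalues exceeding a given positive number outside the spectrum are given by finitely many analytic functions of $p$, and so are orthonormal eigenvectors for them. Differentiating~(\ref{eig}) along such a branch gives
$$\frac{\partial_p\kappa}{\kappa}=\frac{(\partial_p\sbb_p)(v,v)}{\sbb_p(v,v)}-\frac{(\partial_p\sa_p)(v,v)}{\sa_p(v,v)}.$$
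The absolute value of the right-hand side is at most $2\max_\nu\sup_\TT|\partial_p\log D_\nu|$, which is locally bounded on $I$. So a branch cannot approach $0$ or $\infty$ inside $I$. By the local statement, every branch therefore extends to all of $I$, in both directions.

The spectrum at $p=0$ is simple. We obtain analytic families $v_\lambda(p)$ of solutions of~(\ref{eig}), with $\sbb_p(v_\lambda,v_\lambda)=1$ and $v_\lambda(0)\in\mathbb R_{>0}P_\lambda$, which form a complete system of eigenvectors for each $p\in I$. Hence the functions $v_\lambda(p)/\pi$ form an orthonormal basis of the symmetric $L^2$-functions for the weight $\varpi$.

The Taylor series of $v_\lambda(p)$ at $0$ and the series $\pi\psi_\lambda$ are both normalized solutions of~(\ref{eig}) in $\mathcal V[[p]]$, and they have the same constant term. Such a solution is unique, because the eigenvalue at $p=0$ is simple and isolated. So $\psi_\lambda$ is the Taylor series of $v_\lambda(p)/\pi$. This proves (i).

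\subsubsection{The identity}
The function $\cR$ is analytic in $p\in I$ with values in the continuous symmetric functions on $\TT''\times\TT'$. By (i), for each $p\in I$ it expands in the orthonormal basis $\psi''_\mu(x)\psi'_\lambda(y^{-1})$. The coefficients $\mathcal B(\psi'_\lambda,\psi''_\mu)$ are analytic on $I$, and their Taylor series are given by~(\ref{formal}). This proves (ii).

\section{Other forms of the identity}\label{other}
Here we set $p=0$ and then $t=q$, and recover~(\ref{GR}).

\subsection{Case $p=0$}
The polynomials $P_\lambda$ form an orthogonal basis for all $0<t<1$ and depend continuously on $t$. By~(\ref{evalM}), $P''_\lambda(x^*)>0$. Hence~(\ref{formal}) at $p=0$ extends to all $t$ by continuity, and
\begin{equation}\label{mac}
F\cR=\sum_\lambda\frac{P'_\lambda(y^*)}{P''_\lambda(x^*)}\cdot\frac{P''_\lambda(x)P'_\lambda(y^{-1})}{\la P'_\lambda,P'_\lambda\ra}\qquad(p=0).
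\end{equation}

In case D one has $y^*=t^{\rho^\vee_{\Delta'}}$, so~(\ref{evalM}) applies to both $P'_\lambda(y^*)$ and $P''_\lambda(x^*)$. The factors for $\delta_i\pm\delta_j$ and $\eps_i\pm\eps_j$ with $i<j\leq n$ cancel. The three roots $2\delta_i$ and $\eps_i\pm\eps_{n+1}$ each give the factor $(t^{n+2-i})_{\lambda_i}/(t^{n+1-i})_{\lambda_i}$. This proves~(\ref{macD}).

From now on $t=q$. The $P_\lambda$ are then the Weyl characters $\chi_\lambda$, and $\la\chi'_\lambda,\chi'_\lambda\ra=1$. Put
$$\sD=\prod_{\alpha\in\Delta_{0+}}(e^{\alpha/2}-e^{-\alpha/2}),\qquad \vartheta(z)=(z^{1/2}-z^{-1/2})(qz^{\pm1})_\infty,$$
where $\sD$ is regarded as a function of $x,y$ as in Section~\ref{intro2}. Then
\begin{equation}\label{vth}
\vartheta(qz)=-q^{-1/2}z^{-1}\vartheta(z),\qquad \vartheta(q^{1/2}z)=-q^{-1/4}z^{-1/2}(q^{1/2}z^{\pm1})_\infty.
\end{equation}
In~(\ref{GR}) replace each $e^{\delta_j}$ with $-e^{\delta_j}$. Up to a constant common to both sides, $\hat Re^\rho$ becomes
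$$(q)_\infty^{m+n}\prod_{\alpha\in\Delta_{0+}}\vartheta(e^\alpha)\Big/\prod_{\beta\in\Delta_{1+}}\vartheta(e^\beta).$$
We will show that, after a change of variables, the two sides of~(\ref{GR}) are the two sides of~(\ref{mac}) times a common factor. It is enough to do so up to sign, since both sides of~(\ref{GR}) reduce to $Re^\rho$ at $q=0$ and both sides of~(\ref{mac}) tend to $1$ as $q\to0$.

\subsection{Case $D(n+1|n)$}
Put $\ell_j=\lambda_j+n+1-j$. After cancelling $(q)_n$, Identity~(\ref{macD}) becomes
\begin{equation}\label{schurD}
(q)_\infty^{2n}\,\cR=\sum_\lambda\frac{q^{|\lambda|/2}}{\prod_{j=1}^n(1-q^{\ell_j})}\,\chi''_\lambda(x)\chi'_\lambda(y).
\end{equation}
In~(\ref{GR}) substitute $e^{\eps_i}=x_i$ and $e^{\delta_j}=q^{1/2}y_j$. By~(\ref{vth}), its left-hand side is $\pm q^{n(n+1)/4}\sD$ times that of~(\ref{schurD}).

By the Cauchy determinant, its right-hand side is
$$\pm\sum_{k\in(\mathbb Z+\frac12)^n}\det\bigl(u(x_i,q^{k_j}y_j)\ \big|\ 1\bigr),\qquad
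u(x,y)=\frac{y-y^{-1}}{y+y^{-1}-x-x^{-1}},$$
where the last column of the matrix consists of ones. For $|x|=1$ and $|y|<1$ one has
$$u(x,y^{-1})=-u(x,y)=1+\sum_{\ell\geq1}y^\ell(x^\ell+x^{-\ell}).$$
The constant terms can be removed using the last column. Summation over $k_j$ then turns the $(i,j)$ entry into
$$-\sum_{\ell\geq1}\frac{q^{\ell/2}}{1-q^\ell}(y_j^\ell-y_j^{-\ell})(x_i^\ell+x_i^{-\ell}).$$
By the Cauchy--Binet formula and the Weyl character formula, the determinant is $\pm q^{n(n+1)/4}\sD$ times the right-hand side of~(\ref{schurD}).

\subsection{Case $\fgl(n|n)$}
Put $\ell_j=\lambda_j+n-j$, $Z=q^{n/2}\zeta^n$ and
$$\sigma_\lambda=\sum_{j=1}^n\frac{Z^{-\ell_j}}{\prod_{i\neq j}(1-q^{\ell_i-\ell_j})}.$$
Expanding the Weyl numerator of $\chi_\lambda(y^*)$ along the column of $y_n^*$ gives
$$\frac{\chi_\lambda(y^*)}{\chi_\lambda(x^*)}=(q^{1/2}\zeta)^{|\lambda|}\frac{(q)_{n-1}}{(q/Z)_{n-1}}\,\sigma_\lambda .$$
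Since $F=(q)_\infty^{2n-2}(q)_{n-1}(Z)_\infty(q^n/Z)_\infty$, Identity~(\ref{mac}) becomes
\begin{equation}\label{schurA}
(q)_\infty^{2n-2}(Z)_\infty(q/Z)_\infty\,\cR=\sum_\lambda(q^{1/2}\zeta)^{|\lambda|}\sigma_\lambda\,\chi_\lambda(x)\chi_\lambda(y^{-1}).
\end{equation}
In~(\ref{GR}) substitute $e^{\eps_i}=q^{1/2}\zeta x_i$ and $e^{\delta_j}=y_j$, so that $f=(qZ^{\pm1})_\infty/(q)_\infty^2$. By~(\ref{vth}), its left-hand side is $\pm Z^{n/2}(1-Z)^{-1}\sD$ times that of~(\ref{schurA}).

By the Cauchy determinant, its right-hand side is
$$\pm\sum_{k\in\mathbb Z^n,\ \sum k_j=0}\det\bigl(u(q^{k_j+1/2}\zeta x_i/y_j)\bigr),\qquad u(z)=\frac{z^{1/2}}{1-z}.$$
For $|z|=|\xi|=1$ one has
$$\sum_{k\in\mathbb Z}\xi^ku(q^{k+1/2}z)=\sum_{c\in\mathbb Z+\frac12}\frac{(q^{1/2}z)^c}{1-\xi q^c}.$$
Apply the Cauchy--Binet formula and take the constant term in $\xi$ by partial fractions. The sum of determinants becomes
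$$\sum_{c_1>\dots>c_n}(q^{1/2}\zeta)^{\sum c_j}\det(x_i^{c_j})\det(y_i^{-c_j})\sum_{j:\,c_j>0}\ \prod_{i\neq j}\frac1{1-q^{c_i-c_j}}.$$
Write $c_j=\ell_j+k+\frac12$ with $\ell_n=0$ and $k\in\mathbb Z$. For fixed $\lambda$ and $j$, the sum over $k\geq-\ell_j$ is a geometric series with ratio $Z$. The total is $\pm Z^{n/2}(1-Z)^{-1}\sD$ times the right-hand side of~(\ref{schurA}). This finishes the proof of Theorem~\ref{main}.

\end{document}
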